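# Bounding the performance of a tiny heat engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian particle with inertia that moves against a load in a periodic potential while passing through hot and cold regions. We prove that the power it delivers or consumes is at most a constant times the dissipated power, where the constant depends only on the ratio of the two temperatures. Its efficiency as a heat engine and its coefficient of performance as a refrigerator therefore stay a fixed fraction below the Carnot values, for every potential, load, mass, friction profile and arrangement of the baths. When the temperature interval is divided into $K$ equal steps, the smallest relative distance from reversible operation is of order $1/\ln K$; we prove matching upper and lower bounds. For smooth temperature profiles in the small mass limit, we find the best efficiency at a given work per cycle in closed form, including the heat carried by kinetic energy.

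## I. Introduction

A heat engine of microscopic size can be made from one Brownian particle, a periodic potential and a temperature that varies along the particle's path. Such an engine needs no external timing, and its designer is free to shape the potential and to place the heat baths. This paper asks how close to reversible operation that freedom can bring it.

The engine goes back to Büttiker, van Kampen and Landauer [1–3]. Asfaw and Bekele [4] solved it at high friction for a sawtooth potential with a hot locality of adjustable width and position. They located the regions where it works as a heat engine and as a refrigerator, and obtained the Carnot values at the quasistatic limit. Later work optimized the potential [5] and the temperature profile [6]. The best efficiency in Ref. [6] is again that of Carnot, reached by a profile with just two temperatures. All of these results leave out the heat carried by kinetic energy.

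Derényi and Astumian [7] pointed out that this heat flows irreversibly, and argued that it can be made arbitrarily small. Hondou and Sekimoto [8] showed that, for a given potential, it survives the overdamped limit. They closed by asking whether any principle determines the optimal efficiency. The leak has since been modeled phenomenologically [9] and measured in simulations [10, 11], where changes of potential and temperature profile brought only marginal gains.

These studies do not decide whether a suitable sequence of designs, with very steep barriers, many hot localities or weak friction, can approach Carnot efficiency. General results do not decide it either. The trade-off relation of Ref. [12] permits this approach as the power vanishes, and Ref. [13] permits it for engines with a certain singularity.

In the present work we keep the inertia and settle the question for all designs. With two baths, Carnot performance cannot be approached. With many baths it can, and we find the rate. To our knowledge neither result has been obtained before.

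Section II treats the model with two heat baths. Section III allows intermediate temperatures and constructs engines of high efficiency. Section IV gives the summary and conclusion. The proofs of the two main estimates are in the Appendices.

## II. The model with two heat baths

A particle of mass $m>0$ moves in the potential $V(x)=U(x)+fx$. Here $U$ is any Lipschitz function of period $L$, and the load $f$ may have either sign. The friction coefficient $\gamma(x)$ and the temperature $T(x)$ have the same period. Both are bounded and bounded away from zero, and they may be discontinuous.

In this section $T(x)$ takes the two values $T_c$ and $T_h=T_c(1+\tau)$, with $\tau>0$, in any arrangement. This includes the profiles of Ref. [4] for all values of their parameters. We set $k_B=1$.

The steady state density $\rho(x,v)$ obeys the Kramers equation

$$
v\,\partial_x\rho-\frac{V'}{m}\,\partial_v\rho=-\partial_v j,\qquad j=-\frac{\gamma}{m}\Big(v\rho+\frac{T}{m}\,\partial_v\rho\Big).\tag{1}
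$$

The current $J=\int v\rho\,dv$ does not depend on $x$. The work per cycle is $W=fL$, so the power delivered is $JW$. Let $\oint$ denote an integral over one period. The heat absorbed per unit length and time, $q$, satisfies

$$
q(x)=\gamma\int\Big(\frac Tm-v^2\Big)\rho\,dv,\qquad \oint q\,dx=JW.\tag{2}
$$

This heat includes the kinetic contribution. The rate of entropy production is given by the standard balance

$$
\sigma=-\oint\frac qT\,dx=\oint dx\int\frac{m^2j^2}{\gamma T\rho}\,dv.\tag{3}
$$

By a steady state we mean a periodic, normalized, positive and continuous weak solution of Eq. (1) that has finite velocity moments and satisfies Eq. (3). Derivatives in $x$ are understood almost everywhere.

Our main result, proved in Appendix A, is the following. *There is a finite constant $C$, depending only on an upper bound for $\tau$, such that every steady state satisfies*

$$
|JW|\le C\,T_c\,\sigma .\tag{4}
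$$

The same constant serves for all $U$, $f$, $L$, $m$ and $\gamma(x)$, and for any number of hot localities. The state need not be near equilibrium.

Let $Q_h$ be the heat taken from the hot bath and $Q_c$ the heat given to the cold bath per unit time, and let $\eta_C=1-T_c/T_h$. For a heat engine, $JW>0$, and Eqs. (2) and (3) give $\eta_CQ_h=JW+T_c\sigma$. For a refrigerator, $Q_c$ and $JW$ are negative, and $\tau|Q_c|=|JW|-T_h\sigma$. Equation (4) then yields

$$
\eta=\frac{JW}{Q_h}\le\frac{C}{C+1}\,\frac{T_h-T_c}{T_h},\qquad P_{ref}=\frac{|Q_c|}{|JW|}\le\frac{C}{C+1}\,\frac{T_c}{T_h-T_c}.\tag{5}
$$

We count only work against the load as useful. The generalized efficiency of Ref. [4] also counts work against the mean viscous drag, but that term vanishes at the quasistatic limit under load.

Thus no static potential or friction profile can make the kinetic leak negligible compared with the power. The relative gap in Eq. (5) also stays open as $\tau\to0$.

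The physical picture behind the proof is as follows. The work gained in a cycle is roughly $T_h-T_c$ times the logarithm of the ratio of the particle traffic at two temperature steps. The lighter traffic limits the current, while the heavier traffic sets the leak. Raising their ratio therefore gains work only logarithmically, at a linear cost in leaked heat.

## III. The model with intermediate heat baths

We now let $T(x)$ take several values in $[T_c,T_h]$, any two of which differ by at least $(T_h-T_c)/K$, where $K\ge1$. Appendix A proves that *every steady state satisfies*

$$
|JW|\le C\,(1+\ln K)\,T_c\,\sigma,\tag{6}
$$

with $C$ as before. Equation (4) is the case $K=1$.

With several baths, we compare the power with what a reversible machine would extract from the same heat flows. This gives the second-law efficiency

$$
\chi=\frac{JW}{\oint(1-T_c/T)\,q\,dx}=\frac{JW}{JW+T_c\sigma},\tag{7}
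$$

which equals $\eta/\eta_C$ for two baths. Let $\chi_K$ be its supremum over all heat engines that use the $K+1$ equally spaced temperatures from $T_c$ to $T_h$. *For each $\tau>0$ there are positive constants $c_1$ and $c_2$ such that, for all large $K$,*

$$
\frac{c_1}{\ln K}\le 1-\chi_K\le\frac{c_2}{\ln K}.\tag{8}
$$

The left inequality follows from Eq. (6). For the right one we construct an engine with a smooth temperature profile and then replace that profile by a staircase.

Take $\gamma=1$, a smooth potential, and a smooth profile $T_0(x)$ with minimum $T_c$ and maximum $T_h$. Suppose that the Smoluchowski current is positive. Let $P_0$ be the Smoluchowski density scaled to carry unit current, so that $(T_0P_0)'+V'P_0=-1$. Introduce the pressure $\Pi=T_0P_0$ and a coordinate $y$ with $dy=dx/\Pi$, whose period we call $\ell$. The Smoluchowski equation becomes

$$
\partial_yV=-T_0\,(1+\partial_y\ln\Pi).\tag{9}
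$$

Conversely, any smooth, positive, periodic $T_0(y)$ and $\Pi(y)$ define a potential and a load through Eq. (9).

Appendix B shows that, as $m\to0$, the heat absorbed per cycle, $q\,dx/J$, converges as a distribution to $T_0\,w\,dy$, where

$$
w=-1-\partial_y\ln\Pi+\frac{3\,\partial_yT_0-\partial_y^2T_0}{2T_0}.\tag{10}
$$

The entropy produced per cycle, $\sigma/J$, therefore tends to

$$
\Sigma=-\oint w\,dy=\ell+\frac12\oint(\partial_y\ln T_0)^2\,dy.\tag{11}
$$

The last term is the entropy anomaly of Celani et al. [14], treated rigorously over finite times by Birrell [15]. Bo and Celani [16] studied its competition with ordinary dissipation in periodically driven engines.

Since $\oint|\partial_y\ln T_0|\,dy\ge2\ln(T_h/T_c)$, the Cauchy–Schwarz inequality gives

$$
\Sigma\ge\ell+\frac{2\ln^2(T_h/T_c)}{\ell}\ge2\sqrt2\,\ln\frac{T_h}{T_c}.\tag{12}
$$

This value is approached when $\ell=\sqrt2\ln(T_h/T_c)$ and $\ln T_0(y)$ is a smoothed symmetric triangular wave with short flat tops and bottoms.

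Note that $\Sigma$ does not depend on $\Pi(y)$. We use this freedom as follows. Fix a profile $T_0(y)$ that has a hot plateau and a cold plateau and is monotone between them. Let $w_h$ and $w_c$ be smooth nonnegative functions of unit integral supported inside the respective plateaus. For $S>0$, prescribe

$$
w=S\,w_h-(S+\Sigma)\,w_c,\tag{13}
$$

and solve Eq. (10) for $\Pi$ with $\Pi(0)=1$. Equation (11) guarantees that $\Pi$ is periodic, and Eq. (9) then gives the potential.

In the small mass limit the graded parts of this engine exchange no heat. In each cycle it takes the heat $T_hS$ from the hot bath and gives $T_c(S+\Sigma)$ to the cold bath. Hence $W=(T_h-T_c)S-T_c\Sigma$, which can be given any positive value. Together with Eq. (12), this determines the optimum over all smooth potentials and profiles at a given $W>0$:

$$
\sup\,\lim_{m\to0}\chi=\frac{W}{W+2\sqrt2\;T_c\ln(T_h/T_c)}.\tag{14}
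$$

The supremum is approached by the engines of Eq. (13), for which $\chi=\eta/\eta_C$ in the limit. Their efficiency tends to that of Carnot as $S\to\infty$, with the kinetic heat fully included.

To return to finitely many baths, keep this potential and replace $T_0$ by any $T$ with values in $[T_c,T_h]$ and $|T-T_0|\le g$. In units where $T_c=1$, Appendix B gives, for $S\ge1$,

$$
J>0,\qquad\Big|\frac\sigma J-\Sigma\Big|\le e^{cS}\Big(\sqrt m+\frac gm\Big),\tag{15}
$$

provided the right side is at most $1/2$. The constant $c$ does not depend on $S$, $m$ or $g$.

Now round $T_0$ to the nearest of the $K+1$ temperatures, and take

$$
g=\tau/K,\qquad m=K^{-2/3},\qquad S=\frac{\ln K}{6c}.
$$

The error in Eq. (15) is then $(1+\tau)K^{-1/6}$. Thus $\sigma/J$ stays bounded while $W=\tau S-\Sigma$ grows in proportion to $\ln K$. By Eq. (7), this proves the right inequality in Eq. (8).

## IV. Summary and conclusion

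We studied the Brownian heat engine with its inertia retained and with no restriction on the shape of the potential. With two baths, both the efficiency and the coefficient of performance stay below the Carnot values by a fraction that no design can remove. With $K$ temperature steps, the smallest deficit of the heat engine is of order $1/\ln K$. With smooth profiles and small mass, the optimum is given by Eq. (14).

This reverses the ranking found when kinetic heat is omitted [6]. The sharp hot–cold profile cannot approach Carnot efficiency, whereas a graded profile with a matched potential can.

We have not determined the best value of $C$, and our estimates are too generous to give a useful numerical one. The proof applies to one dimension, static potentials and linear friction. It does not cover moving gates or channels of varying width.

## Appendix A: Derivation of the bound on the power

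We prove Eq. (6). Choose units with $m=T_c=1$, so that $1\le T\le1+\tau$. The case $J=0$ is trivial, and by reflecting $x$ we may assume $J>0$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on an upper bound for $\tau$.

### 1. A reference energy

Consider the Lipschitz functions $\tilde E\ge V$ that satisfy

$$
\tilde E(x+L)=\tilde E(x)+W,\qquad|\tilde E'|\le\gamma\sqrt{2(\tilde E-V+1)}.\tag{A1}
$$

The function $V$ plus a large constant is one of them. The class is closed under minima and uniform limits, and its members below a fixed member are uniformly Lipschitz. It therefore has a smallest member, $E(x)$. Put

$$
\bar v=\sqrt{2(E-V+1)},\qquad ds=\gamma\bar v\,dx,
$$

and denote $d/ds$ by a dot. Then $|\dot E|\le1$. We call a point where $E=V$ a contact.

Take a short interval around a point that is not a contact. Let $E_1$ start from the value of $E$ at the left end and fall at the greatest rate allowed by Eq. (A1). Let $E_2$ rise at the greatest allowed rate to the value of $E$ at the right end. By comparison, $E\ge\max(E_1,E_2)$, with equality at both ends. If the interval is short enough, this maximum exceeds $V$, so minimality forces $E=\max(E_1,E_2)$.

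Hence each maximal interval between contacts consists of an arc with $\dot E=-1$ followed by an arc with $\dot E=+1$. Either arc may be empty. If there is no contact at all, periodicity gives $\dot E\equiv1$ or $\dot E\equiv-1$.

Finally, define the local dissipation amplitude $\omega\ge0$ by

$$
\omega^2=\frac1{\gamma\bar v}\int\frac{j^2}{\gamma T\rho}\,dv,\qquad\text{so that}\quad\oint\omega^2\,ds=\sigma.\tag{A2}
$$

### 2. Fluxes above a given energy

For an energy $H\ge V(x)$, let $p=\sqrt{2(H-V)}$, $\rho_\pm=\rho(x,\pm p)$ and $j_\pm=j(x,\pm p)$. The one-way fluxes above $H$ are $N_\pm=\int_H^\infty\rho_\pm\,dH'$. We write

$$
n=\rho_++\rho_-,\qquad N=N_++N_-,\qquad I=N_+-N_-.
$$

At $H=V$ we have $I=J$.

By Eq. (1), the function $\Psi=\int_v^\infty v'\rho\,dv'$ satisfies $\partial_x\Psi=j-V'\rho$ and $\partial_v\Psi=-v\rho$. Moreover, $N_+=\Psi(x,p)$ and $N_-=\Psi(x,-p)-J$. Differentiating at fixed $H$, and rewriting the definition of $j$, we get

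$$
\partial_xN_\pm=j_\pm,\qquad j_\pm=\mp\gamma p\,(\rho_\pm+T\partial_H\rho_\pm).\tag{A3}
$$

The force has dropped out, which is why our estimates do not depend on it. Since $j$ is integrable, Eq. (A3) also justifies the differentiations in $x$ made below.

As in Refs. [12, 17], we control irreversible currents by the Cauchy–Schwarz inequality. For any $k(H)\ge0$, Eq. (A2) and $dH=p\,dp$ give

$$
\sum_\pm\int k\,|j_\pm|\,dH\lesssim\gamma\omega\Big(\bar v\int k^2p\,n\,dH\Big)^{1/2}.\tag{A4}
$$

We also need a bound on $I$. Let $r=\sqrt\rho$ and $D=\partial_v+v/2T$. Then $\|Dr\|^2=\bar v\omega^2/4T$ in $L^2(dv)$. The odd function $o(v)=r(v)-r(-v)$ satisfies $\|Do\|\le2\|Dr\|$, and

$$
\|Do\|^2=\|\partial_vo\|^2+\frac{\|vo\|^2}{4T^2}-\frac{\|o\|^2}{2T}\ge\frac{\|o\|^2}{T}.
$$

The inequality uses the lowest odd level of the harmonic oscillator. It bounds $\|o\|$, and the identity then bounds $\|vo\|$. Thus $\int(1+v^2)\,o^2\,dv\lesssim\bar v\omega^2$.

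For $v\ge p_E=\sqrt{2(E-V)}$ we have $v\bar v\le v\sqrt{v^2+2}\le1+v^2$. Since $\rho(v)-\rho(-v)=o(v)[r(v)+r(-v)]$, we obtain at $H=E$

$$
I^2\le2N\int_{p_E}^\infty v\,o^2\,dv\lesssim N\omega^2.\tag{A5}
$$

### 3. The cost of carrying the current

Define

$$
\Phi(x,H)=\frac{J^2}{N+J}\cos^2\frac{\pi I}{2J},\qquad R(x)=\int_V^E\Phi\,dH,\qquad X^2=\frac{J^2}{N(x,E)+J}.
$$

The function $\Phi$ vanishes at $H=V$. The function $R$ is periodic and nonnegative, and it vanishes at contacts.

We have $|\partial\Phi/\partial N_\pm|\le3J/(N+J)$. Since $n=-\partial_HN$, and $p\le\bar v$ below $E$,

$$
\int_V^E\frac{J^2\,p\,n}{(N+J)^2}\,dH\le\bar vX^2.
$$

Equations (A3) and (A4) therefore give

$$
\dot R=\Phi(x,E)\,\dot E+O(\omega X).\tag{A6}
$$

Multiply Eq. (A6) by $\dot E$ and integrate over each arc. A falling arc starts at $R=0$ and a rising arc ends at $R=0$, so $\int\dot E\dot R\,ds\le0$ on both. If there is no contact, this integral vanishes over a period. At contacts $\Phi(x,E)=0$. In all cases,

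$$
\oint\Phi(x,E)\,ds\lesssim\oint\omega X\,ds.
$$

On the other hand, $\cos^2(\pi t/2)\ge1-2|t|$ and Eq. (A5) imply $\Phi(x,E)\ge X^2-O(\omega X)$. Hence $\oint X^2ds\lesssim\oint\omega X\,ds$, and the Cauchy–Schwarz inequality gives

$$
\oint X^2\,ds\lesssim\sigma.\tag{A7}
$$

### 4. Smoothed fluxes

From now on $N$ without arguments means $N(x,E(x))$. Call $b(\xi)$, $\xi\ge0$, a window if it is Lipschitz, vanishes at zero and is constant for $\xi\ge1$. Only three fixed windows will be used. Put

$$
F[b]=\int_E^\infty b(H-E)\,n\,dH=\int_0^1b'(\xi)\,N(x,E+\xi)\,d\xi,
$$

and define $F[b']$ by the first of these integrals. Equation (A3) gives

$$
F[b]-TF[b']=\int_E^\infty b\,\frac{j_--j_+}{\gamma p}\,dH,\qquad\frac{dF[b]}{dx}=-E'F[b']+\int_E^\infty b'\,(j_++j_-)\,dH.
$$

Here $p\le\bar v$ for $\xi=H-E\le1$, while $p\ge\bar v\sqrt{\min(\xi,1)}$ for all $\xi\ge0$. Applying Eq. (A4) with $k=|b|/\gamma p$ and with $k=|b'|$, we find

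$$
F[b]=TF[b']+O(\omega\sqrt N),\qquad\dot F[b]=-\frac{\dot E}{T}F[b]+O(\omega\sqrt N).\tag{A8}
$$

Let $a(\xi)=\sin^2(\pi\xi/2)$ for $\xi\le1$, and $a=1$ beyond. Both $a$ and $a'$ are nonnegative windows. Define the positive periodic functions

$$
A=F[a],\qquad B=F[a'],\qquad Y=A+B,\qquad Z=Y+J.
$$

For the third window, $b=\min(\xi,1/2)$, the first relation in Eq. (A8) and $T\ge1$ give

$$
N-N(x,E+\tfrac12)\le\tfrac12N+O(\omega\sqrt N).
$$

Since $N(x,E+\frac12)\le2A$, it follows that $N\lesssim Y+\omega^2$. With the abbreviation $\mathcal E=\omega\sqrt Y+\omega^2$, Eq. (A8) becomes

$$
A=TB+O(\mathcal E),\qquad\dot A=-\frac{\dot E}TA+O(\mathcal E),\qquad\dot B=-\frac{\dot E}TB+O(\mathcal E).\tag{A9}
$$

Where $\omega^2\le Z$ we have $N+J\lesssim Z$, and so $J^2/Z\lesssim X^2$. Elsewhere $J^2/Z\le J<\omega^2$. Equation (A7) thus yields

$$
\oint\frac{J^2}{Z}\,ds\lesssim\sigma.\tag{A10}
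$$

### 5. The cost of the temperature steps

Let $\theta$ be the periodic solution of

$$
\dot\theta=4(T-\theta).
$$

It is a running average of $T$, so $1\le\theta\le1+\tau$. Write $\Delta=|T-\theta|\le\tau$ and $G=A-\theta B$. Then $|G|\lesssim Y$, and Eq. (A9) gives

$$
G=(T-\theta)B+O(\mathcal E),\qquad\dot G=-\Big(4+\frac{\dot E}T\Big)G+O(\mathcal E).
$$

Using $|\dot E/T|\le1$ and Young's inequality, we obtain

$$
\frac{d}{ds}\frac{G^2}{Y}=-\Big(8+\frac{\dot E}T\Big)\frac{G^2}Y+O\Big(\frac{\mathcal E|G|}{Y}\Big)\le-6\,\frac{G^2}Y+O(\omega^2).
$$

Integration over a period shows that $\oint(G^2/Y)\,ds\lesssim\sigma$.

Next, $Y=(1+T)B+O(\mathcal E)$ implies $\Delta\,Y\lesssim|G|+\mathcal E$. Multiplying by $\Delta$ and using Young's inequality again gives $\Delta^2Y\lesssim G^2/Y+\omega^2$. Hence

$$
\oint\Delta^2\,Y\,ds\lesssim\sigma.\tag{A11}
$$

We now use, for the only time, that distinct bath temperatures differ by at least $g=\tau/K$. Let $h$ be $g$ times the distance from $\theta$ to the nearest bath temperature. Then $0\le h\le g\Delta$.

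If $\Delta<g/2$, the nearest bath temperature is $T$ itself, and $\dot h=-4g\Delta$. Otherwise $|\dot h|\le4g\Delta$ and $g\le2\Delta$. In both cases,

$$
g\Delta+\tfrac14\dot h\le4\Delta^2.
$$

Multiply by $Y$ and integrate by parts. Equation (A9) gives $\dot Y\le2Y+O(\omega^2)$, so

$$
\oint g\Delta\,Y\,ds\le4\oint\Delta^2\,Y\,ds+\frac12\oint g\Delta\,Y\,ds+O(\sigma).
$$

With Eq. (A11), this proves

$$
\oint g\Delta\,Y\,ds\lesssim\sigma.\tag{A12}
$$

### 6. The work per cycle

The function

$$
\mu=E+\theta\ln\frac{\tau Z}{J}
$$

increases by exactly $W$ over one period. By Eq. (A9),

$$
\dot\mu=\frac{\dot E}{Z}\Big(J+\frac{T-\theta}{T}\,Y\Big)+4(T-\theta)\ln\frac{\tau Z}J+O\Big(\frac{\mathcal E}{Z}\Big).\tag{A13}
$$

We multiply by $J$ and estimate the terms. First, $J\mathcal E/Z\lesssim J^2/Z+\omega^2$. Second, $J=J^2/Z+JY/Z$ gives

$$
J\Delta\le\tau\,\frac{J^2}Z+\frac J{\sqrt Z}\,\Delta\sqrt Y\lesssim\frac{J^2}Z+\Delta^2Y.
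$$

Third, $|\ln t|\le\ln K+t/K+1/t$ for all $t>0$. Taking $t=\tau Z/J$ gives

$$
J\Delta\,\Big|\ln\frac{\tau Z}J\Big|\le(\ln K+g)\,J\Delta+g\Delta\,Y+\frac{J^2}Z.
$$

Collecting these estimates,

$$
J|\dot\mu|\lesssim(1+\ln K)\Big(\frac{J^2}Z+\Delta^2Y\Big)+g\Delta\,Y+\omega^2.
$$

We integrate over a period and use Eqs. (A2) and (A10)–(A12). The result is $|JW|\lesssim(1+\ln K)\,\sigma$, which is Eq. (6). ∎

## Appendix B: Derivation of the small mass estimate

We derive Eqs. (10), (11) and (15), with $\gamma=T_c=1$. Put $\epsilon=\sqrt m$, $z=\epsilon v$ and $M_k(x)=\int z^k\rho\,dv$. Then $M_1=\epsilon J$, and Eq. (1) gives, in the sense of distributions,

$$
\epsilon\,(M_{k+1}'+kV'M_{k-1})=k\,[(k-1)TM_{k-2}-M_k].\tag{B1}
$$

Assume $\epsilon\le1$ and $\epsilon\max|V'|\le1$. Integrating Eq. (B1) with $k=6$ over a period gives

$$
\langle z^6\rangle\le5T_h\langle z^4\rangle+\langle|z|^5\rangle.
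$$

By Hölder's inequality, $\oint|M_k|\,dx$ is then bounded in terms of $\tau$ alone for $k\le6$.

Consider the family of engines in Eq. (13) with $S\ge1$. Below, $c$ denotes constants that are independent of $S$, $\epsilon$ and $g$ and may grow from line to line. Call a smooth periodic function *moderate* if it and each of its $x$ derivatives are bounded by $e^{cS}$, where $c$ may depend on the order of the derivative.

By Eq. (10), $\ln\Pi$ and its $y$ derivatives are $O(S)$. Since $\partial_x=\Pi^{-1}\partial_y$, the functions $\Pi^{\pm1}$, $T_0^{\pm1}$ and $V'$ are moderate. For any single smooth design, the argument below applies with $e^{cS}$ replaced by a constant.

Write $F_1\approx F_2$ if, for every moderate $\phi$,

$$
\Big|\oint\phi\,(F_1-F_2)\,dx\Big|\le e^{cS}\kappa,\qquad\kappa=\epsilon+\frac g{\epsilon^2},
$$

where $c$ may depend on the bounds for $\phi$. This relation is preserved by differentiation and by multiplication with moderate functions. The cases $k=1,2,4$ of Eq. (B1) give

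$$
M_2'+V'M_0=-J,\qquad M_2\approx T_0M_0,\qquad M_4\approx3T_0M_2.\tag{B2}
$$

Consequently $u=M_0-JP_0$ satisfies $(T_0u)'+V'u\approx0$.

Given a moderate $\phi$, define

$$
\psi(y)=-\frac1{\Pi(y)}\int_{-\infty}^ye^{y'-y}\,\frac{\Pi(y')^2\,\phi(y')}{T_0(y')}\,dy'.
$$

This function is periodic and bounded by $e^{cS}$. By Eq. (9) it solves $-T_0\psi'+V'\psi=\phi$, so it is moderate. Integration by parts gives

$$
\oint\phi\,u\,dx=\oint\psi\,[(T_0u)'+V'u]\,dx.
$$

Hence $u\approx0$, and

$$
M_0\approx JP_0,\qquad M_2\approx J\Pi,\qquad M_4\approx3JT_0\Pi.\tag{B3}
$$

Taking $\phi=1$ shows that $|1-J\oint P_0\,dx|\le e^{cS}\kappa$. Also $\oint P_0\,dx=\oint(\Pi^2/T_0)\,dy\le e^{cS}$. Thus $J\ge e^{-cS}$ once the error is at most $1/2$.

The case $k=3$ of Eq. (B1), together with $V'\Pi=-T_0(1+\Pi')$, gives

$$
\frac{M_3}\epsilon=\frac{2TM_1}{\epsilon}-\frac{M_4'}3-V'M_2\approx J\,(3T_0-\Pi T_0').
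$$

By Eq. (2) and the case $k=2$,

$$
q=\frac{TM_0-M_2}{\epsilon^2}=JV'+\frac{M_3'}{2\epsilon}\approx J\Big(V+\frac{3T_0-\partial_yT_0}2\Big)'=\frac{JT_0\,w}{\Pi},\tag{B4}
$$

with $w$ given by Eq. (10). For $g=0$ and $\epsilon\to0$, this is the limit stated in Section III.

Finally, the first expression in Eq. (B4) shows that $\oint|q|\,dx=O(\epsilon^{-2})$. Replacing $1/T$ by $1/T_0$ in Eq. (3) therefore changes $\sigma$ by $O(g/\epsilon^2)$. Testing Eq. (B4) against $1/T_0$ gives

$$
|\sigma-J\Sigma|\le e^{cS}\kappa.
$$

Division by $J$ proves Eq. (15) and the limit in Eq. (11). If the final constant $c$ is large enough, the condition $e^{cS}\kappa\le1/2$ implies all the smallness assumptions made above. ∎
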